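\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbf s}
\newcommand{\z}{\mathbf z}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sh}[1]{\subsection*{#1}}

\begin{document}

\title{Seifert fibered $L$--spaces, torus knots and transverse foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lisca and Stipsicz that a
rational homology sphere Seifert fibered over $S^2$ is an $L$--space
exactly when it has no taut foliation, no transverse foliation, or,
for one of its orientations, no positive transverse contact structure.
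Subdividing an interval by Farey mediants leads to one of two
outcomes. In the first, the surgery exact triangle reduces the manifold
to lens spaces and surgeries along a torus knot. In the second, the
intermediate value theorem provides a transverse foliation. We use
neither the classification of transverse foliations nor that of
transverse contact structures, and the only Floer homology we compute
is a count of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The Ozsv\'ath--Szab\'o homology of a rational homology 3--sphere $Y$
satisfies
\[
\dim\hf(Y)\geq |H_1(Y;\Z)|,
\]
and $Y$ is an \emph{$L$--space} when equality holds. Ozsv\'ath and
Szab\'o showed that a taut foliation forces the inequality to be
strict~\cite{OSzgen}. Lisca and Stipsicz~\cite{LS3} established the
converse for Seifert fibrations over $S^2$, and the purpose of this
paper is to give a short proof of their theorem. As in~\cite{LS3}, the
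coefficients are $\Z/2\Z$; for integer coefficients see
Remark~\ref{r:integers}. Foliations are smooth and cooriented, and
\emph{transverse} means transverse to the Seifert fibers.

\begin{thm}[Lisca--Stipsicz]\label{t:equiv}
For an oriented rational homology 3--sphere $M$ with a Seifert
fibration over $S^2$, the following four conditions are equivalent:
\begin{enumerate}
\item $M$ is an $L$--space;
\item at least one of $M$ and $-M$ has no positive transverse contact
structure;
\item $M$ has no transverse foliation;
\item $M$ has no taut foliation.
\end{enumerate}
\end{thm}

The original proof rests on two classifications. One is that of
transverse foliations, due to Eisenbud, Hirsch, Jankins, Neumann and
Naimi~\cite{EHN, JN1, JN2, Na}. The other is that of transverse contact
structures, due to Lisca and Mati\'c~\cite{LM}. It also uses symplectic
forms on plumbings~\cite{McW} and the computation of the Floer homology
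of plumbed manifolds~\cite{OSzplum}. Calegari and Walker~\cite{CW} have
since shortened the proof of Naimi's theorem. A second proof of the
equivalence of (1) and (4) was found by J.~and
S.~Rasmussen~\cite{RR}. Using the mapping cone formula of knot Floer
homology, they express intervals of $L$--space fillings through Turaev
torsion, and they match the answer with the classification of
foliations. For extensions to graph manifolds see~\cite{HRRW, Ne}, and
for a recent $L$--space criterion in terms of plumbing graphs
see~\cite{CM}.

We need none of these results. Instead we prove directly one sufficient
condition for being an $L$--space and one for having a transverse
foliation, and we observe that one of the two always applies.

To state them, let $x_1,\ldots,x_k\in\Q\cup\{\infty\}$ and denote by
$Y(x_1,\ldots,x_k)$ the result of surgery on a $0$--framed unknot and
$k$ of its meridians, the $i$--th meridian having coefficient $-1/x_i$.
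When the $x_i$ are finite this manifold is Seifert fibered over $S^2$.
Fractions are written in lowest terms with nonnegative denominator, and
$\infty=\frac10$. Two fractions $\frac pb<\frac{p'}d$ are
\emph{neighbors} if $p'b-pd=1$.

\begin{thm}\label{t:Lspace}
Let $x,y,t\in\Q$ with $t>0$. Suppose that either
\begin{enumerate}
\item[(a)] $x\geq y$, or
\item[(b)] there are neighbors $u<v$, with denominators $b,d\geq 2$,
such that $x,y\in[u,v]$ and $t\geq\frac1{b+d}$.
\end{enumerate}
Then $Y(x,-y,t,z_1,\ldots,z_l)$ is an $L$--space for all $l\geq0$ and
all rational numbers $z_1,\ldots,z_l\geq 0$.
\end{thm}

\begin{thm}\label{t:foliation}
Let $x_1,\ldots,x_k\in\Q$ with $x_1+\cdots+x_k\geq 0$. If
\[
\lfloor nx_1\rfloor+\cdots+\lfloor nx_k\rfloor\leq -2
\]
for some integer $n\geq 1$, then $Y(x_1,\ldots,x_k)$ has a transverse
foliation.
\end{thm}

The number $b+d$ links the two statements. It is the denominator of the
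mediant of $u$ and $v$, which will serve as the integer $n$ of
Theorem~\ref{t:foliation}. It is also the difference between the
fibration framing $bd$ of the $(b,d)$ torus knot and
$2g-1=bd-b-d$, the smallest framing for which the adjunction inequality
makes the surgery map vanish.

Several of the ideas are borrowed. Lisca and Mati\'c discovered that the
arithmetic of transverse structures is governed by surfaces violating
the adjunction inequality, which they found by repeatedly blowing down
a plumbing. Lisca and Stipsicz used those surfaces to kill a map in the
exact triangle. Here their role is played by the Seifert surface of a
torus knot, and the first half of Lemma~\ref{l:torus} is the argument
of~\cite[Proposition~4.1]{LS1}. The induction on mediants in
Lemma~\ref{l:mediant} is standard; see~\cite[Proposition~2.1]{OSzlens}
and~\cite{BGW}. Theorem~\ref{t:foliation} is a form of the existence
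results of~\cite{EHN, JN1, JN2}, with the condition written in the
manner of~\cite{CW}. The use of covers of $PSL_2(\R)$ to prove it comes
from those papers, but we give a complete argument. What this paper
adds is the reduction of all Seifert fibered $L$--spaces to the two
families of Lemma~\ref{l:torus}, which makes the classifications
unnecessary.

Section~\ref{s:prelim} fixes notation and lists the general results we
quote. In Section~\ref{s:equiv} we deduce Theorem~\ref{t:equiv} from
Theorems~\ref{t:Lspace} and~\ref{t:foliation}, which are proved in
Sections~\ref{s:Lspace} and~\ref{s:foliation} respectively.

\section{Preliminaries}\label{s:prelim}

\sh{Seifert fibrations}

Write $x_i=p_i/q_i$. Let $P$ be a sphere with $k$ holes and boundary
curves $c_1,\ldots,c_k$, and let $h$ be the fiber of $P\times S^1$. The
manifold $Y(x_1,\ldots,x_k)$ is the Dehn filling of $P\times S^1$ along
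the curves $q_ic_i-p_ih$. It is unchanged if we permute the entries,
insert or delete an entry $0$, or add to the entries integers whose sum
is zero. Its first homology has order
\begin{equation}\label{e:order}
|H_1(Y(x_1,\ldots,x_k);\Z)|=\Big|\sum_i p_i\prod_{j\neq i}q_j\Big|,
\end{equation}
where the value $0$ indicates an infinite group.

For $x_1,x_2\in\Q$ the manifold $Y(x_1,x_2)$ is a union of two solid
tori. It is $S^1\times S^2$ if $x_1+x_2=0$ and a lens space (possibly
$S^3$) otherwise. For $x_1,\ldots,x_k\in\Q$ the manifold
$Y(x_1,\ldots,x_k,\infty)$ is a connected sum of lens spaces, since the
last meridian is $0$--framed and cancels the central unknot.

Every oriented Seifert fibration over $S^2$ has the form
\[
M=Y(e_0,r_1,\ldots,r_k),\qquad e_0\in\Z,\quad 1>r_1\geq\cdots\geq r_k>0.
\]
This is the manifold $M(e_0;r_1,\ldots,r_k)$ of~\cite{LS3}. The number
$e(M)=e_0+r_1+\cdots+r_k$ changes sign with the orientation, and
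by~\eqref{e:order} it is nonzero when $M$ is a rational homology
sphere.

\sh{Farey fractions}

The \emph{mediant} of two neighbors $\frac pb<\frac{p'}d$ is
$\frac{p+p'}{b+d}$. It lies between them and is a neighbor of both.
Every fraction lying between two neighbors is obtained from them by
repeatedly taking mediants. If one entry of $Y(x_1,\ldots,x_k)$ is
replaced by a neighbor, the old and new filling curves meet once, so
the manifold changes by an integral surgery along the core of the
filling torus.

\sh{Ozsv\'ath--Szab\'o homologies}

Put $D(Y)=\dim\hf(Y)$. Connected sums of lens spaces are $L$--spaces,
and $D(S^1\times S^2)=2$~\cite{OSzF2}. A cobordism $W$ induces a map
$F_W=\sum_{\s}F_{W,\s}$, the sum being over spin$^c$ structures, and
these maps respect composition~\cite[Theorem~3.4]{OSzF4}.

Let $Z_f$ be obtained from a closed, oriented 3--manifold $Z$ by
surgery along a knot with framing $f$, and let $F$ be the map induced
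by the corresponding 2--handle cobordism. The surgery exact
triangle~\cite[Theorem~9.16]{OSzF2} (see also~\cite[Section~2]{LS1}) is
\[
\cdots\longrightarrow\hf(Z)\overset{F}{\longrightarrow}\hf(Z_f)
\longrightarrow\hf(Z_{f+1})\longrightarrow\hf(Z)\longrightarrow\cdots
\]
Thus each of the three dimensions is at most the sum of the other two,
and
\begin{equation}\label{e:triangle}
D(Z_f)=D(Z_{f+1})-D(Z)+2\rk F.
\end{equation}

We need the adjunction inequality only for traces of surgeries along
knots. The next statement is~\cite[Proposition~2.1]{LS1}, applied to a
Seifert surface capped off by the core of the handle.

\begin{prop}\label{p:adjunction}
Let $K\subset S^3$ be a knot of genus $g>0$, and let $W$ be the
cobordism given by attaching a 2--handle along $K$ with framing
$f\geq 2g-1$. Then $F_{W,\s}\colon\hf(S^3)\to\hf(S^3_f(K))$ is zero for
every $\s$. \qed
\end{prop}

\sh{Foliations and contact structures}

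A \emph{symplectic semi--filling} of $Y$ is a compact, connected
symplectic 4--manifold $(X,\omega)$ such that $Y$ is a component of the
oriented boundary $\partial X$, and $\partial X$ has a positive contact
structure on whose planes $\omega$ is nowhere zero. The following two
general theorems are also used in~\cite{LS3}.

\begin{thm}[{\cite[Theorem~1.4]{OSzgen}}]\label{t:OS}
An $L$--space has neither a taut foliation nor a symplectic
semi--filling with disconnected boundary. \qed
\end{thm}

This is stated in~\cite{OSzgen} over $\Z$. Its proof applies modulo
$2$, because the nonvanishing invariant of closed symplectic
4--manifolds on which it rests equals $\pm1$.

\begin{thm}[\cite{ET}]\label{t:ET}
On a closed, oriented 3--manifold other than $S^1\times S^2$, the
tangent planes of any foliation are a $C^0$--limit of positive contact
structures, and also of negative ones. \qed
\end{thm}

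\section{The proof of Theorem~\ref{t:equiv}}\label{s:equiv}

We first show that (1) implies (3), both through (4) and through (2).

$(1)\Longrightarrow(4)$ This is contained in Theorem~\ref{t:OS}.

$(4)\Longrightarrow(3)$ The fibers are closed transversals through
every point of a transverse foliation, which is therefore taut.

$(1)\Longrightarrow(2)$ We use the product filling of Eliashberg and
Thurston~\cite{ET}. The fibers of $M$ are the orbits of a circle
action. Let $V$ be its generator, $\nu$ an invariant positive volume
form, and $\alpha$ a 1--form with $\alpha(V)=1$. Then
$\Omega=\iota_V\nu$ is closed, satisfies $\alpha\wedge\Omega=\nu$, and
is nonzero on every plane transverse to $V$. On $[-1,1]\times M$, with
first coordinate $s$, the closed form
$\omega=\Omega+\varepsilon\,d(s\alpha)$ satisfies
\[
\omega\wedge\omega=2\varepsilon\,ds\wedge
(\nu+\varepsilon s\,\alpha\wedge d\alpha),
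\]
so it is symplectic for small $\varepsilon>0$. The oriented boundary is
$M\sqcup -M$. If both $M$ and $-M$ have positive transverse contact
structures, then for small $\varepsilon$ the form $\omega$ is nowhere
zero on their planes. By Theorem~\ref{t:OS}, $M$ is then not an
$L$--space.

$(2)\Longrightarrow(3)$ Transversality is a $C^0$--open condition. So
by Theorem~\ref{t:ET} a transverse foliation gives positive transverse
contact structures on both $M$ and $-M$.

What remains is $(3)\Longrightarrow(1)$, which is the next proposition.

\begin{prop}\label{p:dichotomy}
A rational homology sphere $M$ Seifert fibered over $S^2$ is an
$L$--space or has a transverse foliation.
\end{prop}

\begin{proof}
Neither property depends on the orientation, so we may take
$M=Y(e_0,r_1,\ldots,r_k)$ with $e(M)>0$. If $k\leq 2$ then $M$ is a
lens space. If $e_0\leq-2$ then Theorem~\ref{t:foliation} applies with
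$n=1$. Assume therefore that $k\geq3$ and $e_0\geq-1$, and write
\[
M=Y(x,-y,r_3,\ldots,r_k),\qquad x=e_0+1+r_1,\quad y=1-r_2.
\]
If $x\geq y$ then $M$ is an $L$--space by Theorem~\ref{t:Lspace}(a).
Otherwise $e_0=-1$ and $0<r_1=x<y<1$.

Start with the neighbors $u=\frac01$ and $v=\frac11$. If their mediant
is at most $x$, let it replace $u$; if it is at least $y$, let it
replace $v$; and repeat. The interval $[u,v]$ always contains $[x,y]$.
Its length is the reciprocal of an integer which grows at each step, so
the process stops. We obtain neighbors $u,v\in[0,1]$, with denominators
$b,d$ and mediant $\frac am$, such that
\[
u\leq x<\frac am<y\leq v,\qquad m=b+d.
\]

Suppose that $r_3<\frac1m$. Then
\[
\lfloor mx\rfloor\leq a-1,\qquad \lfloor -my\rfloor\leq-a-1,\qquad
\lfloor mr_i\rfloor=0\quad(i\geq3),
\]
and Theorem~\ref{t:foliation} with $n=m$ gives a transverse foliation.

Suppose that $r_3\geq\frac1m$. Since $r_1\geq r_2\geq r_3$, we have
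$x\geq\frac1m$ and $y\leq1-\frac1m$, hence $1<a<m-1$. If $b=1$ then
$u=\frac01$, $v=\frac1d$ and $a=1$. If $d=1$ then $v=\frac11$,
$u=\frac{b-1}b$ and $a=m-1$. Consequently $b,d\geq2$, and $M$ is an
$L$--space by Theorem~\ref{t:Lspace}(b).
\end{proof}

\begin{rem}
The numerical criterion comes out of the proof. When $e(M)>0$, the four
conditions of Theorem~\ref{t:equiv} hold if and only if
$ne_0+\sum_i\lfloor nr_i\rfloor\geq-1$ for every $n\geq1$. In
particular, for smooth foliations of rational homology spheres, the
nonexistence theorem of Jankins--Neumann and Naimi is a consequence of
the argument.
\end{rem}

\section{The proof of Theorem~\ref{t:Lspace}}\label{s:Lspace}

We use two lemmas. The first passes from the endpoints of a Farey
interval to its interior, and the second supplies the endpoints.

\begin{lem}\label{l:mediant}
Let $\z=(z_1,\ldots,z_l)\in\Q^l$ have sum $\sigma$, and let
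$u<v\leq\infty$ be neighbors with $u+\sigma>0$. If $Y(u,\z)$ and
$Y(v,\z)$ are $L$--spaces, then so is $Y(w,\z)$ for every fraction
$w\in[u,v]$.
\end{lem}

\begin{proof}
By induction it is enough to treat the mediant $w$ of $u$ and $v$. Let
$Q$ be the product of the denominators of the $z_i$. For
$\frac pq\in[u,v]$, formula~\eqref{e:order} gives
$|H_1(Y(\frac pq,\z))|=Q(p+q\sigma)$, which is positive and linear in
$(p,q)$. The filling curves corresponding to $u,v,w$ meet pairwise
once, so the three manifolds lie in an exact triangle. Therefore
\[
D(Y(w,\z))\leq |H_1(Y(u,\z))|+|H_1(Y(v,\z))|=|H_1(Y(w,\z))|.
\qedhere
\]
\end{proof}

Taking $u=0$ and $v=\infty$, we get:
\begin{equation}\label{e:add}
\text{if $Y(\z)$ is an $L$--space and $\sigma>0$, then so is $Y(\z,w)$
for all $w\geq0$.}
\end{equation}

\begin{lem}\label{l:torus}
Let $u<v$ be neighbors with denominators $b,d\geq2$. Then
\[
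S_n=Y(u,-v,\tfrac1n)\quad\text{and}\quad R_n=Y(v,-v,\tfrac1n)
\]
are $L$--spaces for all integers $0\leq n\leq b+d$.
\end{lem}

\begin{proof}
Since $b,d\geq2$ are coprime, $bd>b+d$. By~\eqref{e:order},
\[
|H_1(S_n)|=bd-n,\qquad |H_1(R_n)|=d^2.
\]
The manifolds $S_0$ and $R_0$ are connected sums of lens spaces. It
therefore suffices to prove that, for $1\leq n\leq b+d$,
\begin{equation}\label{e:steps}
D(S_n)=D(S_{n-1})-1\quad\text{and}\quad D(R_n)\leq D(R_{n-1}).
\end{equation}
Observe that $S_n$ and $R_n$ arise from $S=Y(u,-v)$ and $R=Y(v,-v)$ by
surgery along a regular fiber $K$, with coefficient $-n$ relative to
the fibration framing. Raising this coefficient by one gives $S_{n-1}$
and $R_{n-1}$. Let
\[
F_S\colon\hf(S)\to\hf(S_n),\qquad F_R\colon\hf(R)\to\hf(R_n)
\]
be the maps induced by the two surgeries.

By~\eqref{e:order} the lens space $S$ is $S^3$. The fiber $K\subset S$
lies on a Heegaard torus and meets the two meridians $b$ and $d$ times.
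It is thus a torus knot of genus $g=\frac12(b-1)(d-1)>0$. Its fibration
framing $f\in\Z$ satisfies $|f|=|H_1(S_0)|=bd$ and
$|f-1|=|H_1(S_1)|=bd-1$, so $f=bd$. Hence $S_n$ is the surgery along
$K$ with framing
\[
bd-n\geq bd-b-d=2g-1.
\]
Proposition~\ref{p:adjunction} gives $F_S=0$, and
then~\eqref{e:triangle} gives the first half of~\eqref{e:steps}.

Let $A\subset S$ be the core of the first filling torus; it is an
unknot. As $u$ and $v$ are neighbors, $R=S^1\times S^2$ is an integral
surgery along $A$, necessarily with framing $0$. Let
$G\colon\hf(S)\to\hf(R)$ be the induced map. Since $(+1)$--surgery
along $A$ returns $S^3$, formula~\eqref{e:triangle} shows that
$\rk G=1$.

Now attach 2--handles to $S$ along both $A$ and $K$, with the framings
above, to get a cobordism from $S$ to $R_n$. Attaching along $A$ first
shows that its map is $F_R\circ G$. Attaching along $K$ first shows
that its map factors through $F_S=0$. Hence $F_R$ vanishes on the image
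of $G$. Since $D(R)=2$, this means that $\rk F_R\leq1$,
and~\eqref{e:triangle} gives the second half of~\eqref{e:steps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Lspace}]
We have $x-y+t>0$. This is clear in case (a), and in case (b)
\begin{equation}\label{e:positive}
x-y+t\geq u-v+\frac1{b+d}=\frac1{b+d}-\frac1{bd}>0.
\end{equation}
By~\eqref{e:add} it is therefore enough to show that $Y(x,-y,t)$ is an
$L$--space. Let $n\geq1$ be the least integer with $\frac1n\leq t$, so
that $t$ lies in the interval bounded by the neighbors $\frac1n$ and
$\frac1{n-1}$.

(a) If $x>y$, apply~\eqref{e:add} to the lens space $Y(x,-y)$. If
$x=y\in\Z$, then $Y(x,-y,t)=Y(t)$ is a lens space. If $x=y\notin\Z$,
put $v=y$. This fraction has neighbors $u<v$ of arbitrarily large
denominator, so by Lemma~\ref{l:torus} both $Y(v,-v,\frac1n)$ and
$Y(v,-v,\frac1{n-1})$ are $L$--spaces. Lemma~\ref{l:mediant}, applied
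to the third entry, shows that $Y(v,-v,t)$ is one as well.

(b) Here $n\leq b+d$, so $Y(u,-v,\frac1n)$ and $Y(u,-v,\frac1{n-1})$
are $L$--spaces by Lemma~\ref{l:torus}. By Lemma~\ref{l:mediant}, so is
$Y(u,-v,t)$. By case (a), so are
\[
Y(v,-v,t),\qquad Y(u,-u,t),\qquad Y(v,-u,t).
\]
Applying Lemma~\ref{l:mediant} to the first entry, we find that
$Y(x,-v,t)$ and $Y(x,-u,t)$ are $L$--spaces. Applying it to the second
entry, with the neighbors $-v<-u$, we conclude that $Y(x,-y,t)$ is an
$L$--space. In each application the sum of the entries is positive
by~\eqref{e:positive}.
\end{proof}

\begin{rem}\label{r:integers}
This section works over any field. The maps in the triangle become
signed sums of the $F_{W,\s}$, and the proof of
Proposition~\ref{p:adjunction} in~\cite{LS1} does not depend on the
coefficients. The identity $F_R\circ G=0$ persists, because $S_n$ is a
rational homology sphere and so the composition law makes the map of
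the two--handle cobordism vanish in each spin$^c$ structure. By the
universal coefficient theorem, the manifolds of Theorem~\ref{t:Lspace}
have $\hf(\,\cdot\,;\Z)$ free of rank $|H_1|$. Hence
Theorem~\ref{t:equiv} also holds for $L$--spaces defined over $\Z$.
\end{rem}

\section{The proof of Theorem~\ref{t:foliation}}\label{s:foliation}

Let $PSL_2(\R)$ act on the projective line, identified with $\R/\Z$ so
that $PSO(2)$ acts by rotations. Let $\mathcal G$ be the group of all
lifts of its elements to diffeomorphisms of $\R$. This is a connected
Lie group containing the translations $T_s(\theta)=\theta+s$, and $T_1$
is central. Because $PSL_2(\R)$ is transitive on ordered pairs of
distinct points, $\mathcal G$ is transitive on pairs $(\theta,\theta')$
with $\theta<\theta'<\theta+1$.

The translation number $\tau(g)=\lim_{j\to\infty}(g^j(\theta)-\theta)/j$
does not depend on $\theta$, and it is a continuous, conjugation
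invariant function on $\mathcal G$ (see e.g.~\cite{Gh}). If
$g(\theta)\leq\theta+1$ for some $\theta$, then $\tau(g)\leq1$. If
$\tau(g)\notin\Z$, then $g$ covers a transformation with no fixed point
on $\R/\Z$, that is, an elliptic one. In that case $g$ is conjugate in
$\mathcal G$ to $T_{\tau(g)}$.

\begin{lem}\label{l:product}
Let $s_1,\ldots,s_k\in[0,1)$, and let $N$ be an integer with
$2\leq N\leq s_1+\cdots+s_k$. Then there are $g_i\in\mathcal G$, with
$g_i$ conjugate to $T_{s_i}$, such that $g_1\cdots g_k=T_N$.
\end{lem}

\begin{proof}
Indices with $s_i=0$ can be ignored, so assume that all $s_i>0$.
Consider the continuous function
\[
\Phi(\phi_1,\ldots,\phi_{k-1})=\tau(g_1\cdots g_{k-1}),\qquad
g_i=\phi_iT_{s_i}\phi_i^{-1},
\]
on the connected space $\mathcal G^{k-1}$. When each $\phi_i$ is the
identity,
\[
\Phi=s_1+\cdots+s_{k-1}\geq N-s_k.
\]
Next choose $\phi_i$ sending the pair $(0,s_i)$ to
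$(-\frac ik,-\frac{i-1}k)$. Then $g_i$ sends $-\frac ik$ to
$-\frac{i-1}k$, so $g_1\cdots g_{k-1}$ sends $-\frac{k-1}k$ to $0$. For
this choice,
\[
\Phi\leq1<N-s_k.
\]
By the intermediate value theorem, $\Phi=N-s_k$ for some choice of the
$\phi_i$. This value is not an integer, so $g_1\cdots g_{k-1}$ is
conjugate to $T_{N-s_k}$. Therefore
$g_k=(g_1\cdots g_{k-1})^{-1}T_N$ is conjugate to $T_{s_k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:foliation}]
Put $s_i=nx_i-\lfloor nx_i\rfloor$ and $N=-\sum_i\lfloor nx_i\rfloor$.
The two hypotheses say precisely that $2\leq N\leq\sum_is_i$. Take
$g_1,\ldots,g_k$ as in Lemma~\ref{l:product} and set
$f_i=g_iT_{\lfloor nx_i\rfloor}$. Then $f_i$ is conjugate to $T_{nx_i}$
and $f_1\cdots f_k$ is the identity.

We finish with the usual suspension construction~\cite{EHN}. Let
$\widetilde P$ be the universal cover of $P$. Since
$\pi_1(P)=\langle c_1,\ldots,c_k\mid c_1\cdots c_k\rangle$, the formulas
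\[
c_i\cdot(p,\theta)=(c_ip,f_i(\theta)),\qquad
h\cdot(p,\theta)=(p,\theta+n)
\]
define an action of $\pi_1(P)\times\langle h\rangle$ on
$\widetilde P\times\R$. The quotient $E$ is a circle bundle over $P$,
and the surfaces $\widetilde P\times\{\theta\}$ descend to a smooth
foliation of $E$ transverse to the fibers. The $\R$--bundle
$(\widetilde P\times\R)/\pi_1(P)$ has a section. Its image in $E$ gives
an identification $E\cong P\times S^1$ under which $c_i$ and $h$ have
the same meaning as in Section~\ref{s:prelim}.

Over a collar of the $i$--th boundary curve, change the coordinate
$\theta$ by an element of $\mathcal G$ conjugating $f_i$ to $T_{nx_i}$.
Then $c_i$ and $h$ act on $\R$ as $T_{np_i/q_i}$ and $T_n$. The leaves
over the collar are therefore parallel annuli, whose cores represent
$q_ic_i-p_ih$. These cores are meridians of the $i$--th filling torus,
and the meridian disks of that torus are transverse to its Seifert
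fibers. Capping off the annuli with meridian disks yields a transverse
foliation of $Y(x_1,\ldots,x_k)$.
\end{proof}

\end{document}
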